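\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\core}{\operatorname{core}}
\newcommand{\ext}{\operatorname{ext}}

\title{Convergence and Analyticity of the Power Series of the\\
Discrete Bak-Sneppen, Contact and other local processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannink, Buhrman, Gily\'en and Szegedy showed that the power-series coefficients of local-update processes, such as the discrete Bak-Sneppen (DBS) process and the contact process (CP), stabilize as the system grows. Their theorem does not say that the limiting series converges anywhere. We prove that it converges for all such processes of bounded degree, and we determine the optimal order of stabilization. On lattices the series continues analytically through the whole subcritical phase, and the finite-size functions approach it exponentially fast in a complex domain free of poles. For DBS and CP on $\Z^d$ the first positive singularity is exactly the critical value $p_c$. On the other side of the transition we prove that the survival probability is analytic on all of $(p_c,1]$, for CP in every dimension and for DBS in one dimension.
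\end{abstract}

\section{Introduction}

Series expansions are a standard way to locate a phase transition. One computes coefficients on small systems, extrapolates, and reads off the critical value from the first positive singularity. This presupposes that the series converges, that its continuation describes the infinite system, and that no singularity occurs before the transition. We prove these statements for two well-studied processes with an absorbing state.

In both processes every vertex of a graph is \emph{active} or \emph{inactive}, and each active vertex is selected at rate one. In the discrete Bak-Sneppen (DBS) process \cite{BS,BK}, the selected vertex and its neighbors are resampled independently, each becoming active with probability $p$. In the contact process (CP) \cite{Har}, the selected vertex activates a random neighbor with probability $p$ and otherwise becomes inactive. Series for such models have long been used in physics, see for example \cite{Dic}. Bannink, Buhrman, Gily\'en and Szegedy \cite{BBGS} introduced a class containing both and proved that the coefficients stabilize with the system size. Their convergence estimates hold on discs that shrink to a point as the system grows. They conjectured that the stabilized DBS series has radius of convergence $p_c$.

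For real $p$ much more is known. Bandt \cite{Ban} showed that DBS is conjugate to a contact-type process. Exponential decay below $p_c$ is proved for CP in \cite{BG91,AJ,Swa}, and for wider classes in \cite{BDM,CS}. Exponential estimates above $p_c$ follow from the construction of Bezuidenhout and Grimmett \cite{BG90,GM12,GM14}. The closest results on analyticity concern unoriented percolation. There the subcritical case is due to Kesten \cite{Kes} and the supercritical case to Georgakopoulos and Panagiotis \cite{GP}; see \cite{DG} for FK-percolation. Cluster expansions for Toom's automata at low noise appear in \cite{BKM}. We know of no earlier proof that the stabilized series of \cite{BBGS} converge, or that the survival probability of CP is analytic throughout the supercritical phase.

\textbf{The main contribution} is an analytic stabilization theorem of optimal order for the general class (Theorem~\ref{thm:main}), and its extension up to the critical point from below (Theorem~\ref{thm:sub}) and from above (Theorem~\ref{thm:super}).

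\textbf{Road map.} Section~\ref{sec:example} states the results for the two DBS series of \cite{BBGS}, and Section~\ref{sec:idea} explains the ideas. Section~\ref{sec:plup} treats general processes. Section~\ref{sec:dbs} treats DBS and CP, with three lemmas proved in the appendices.

\subsection{Convergence of the stabilized series}\label{sec:example}

Let $R_{(n)}(p)$ be the expected number of DBS updates per vertex on the $n$-cycle, when vertices start active independently with probability $p$. Let $S_{[n]}(p)$ be the probability that DBS on the chain $\{1,\dots,n\}$, started from $\{1\}$, ever activates $n$. Both are rational functions. Their expansions in $p$ and in $q=1-p$, respectively, stabilize \cite{BBGS} to
\[
R_\infty=p+2p^2+\tfrac{11}{3}p^3+\cdots,\qquad S_\infty=1-2q^2-4q^3-\cdots .
\]

\begin{theorem}[Special case of Theorems~\ref{thm:sub} and~\ref{thm:super}]
Both series have positive radius of convergence. They continue analytically to complex neighborhoods of $[0,p_c)$ and $(p_c,1]$ respectively. On these neighborhoods $R_{(n)}$ and $S_{[n]}$ have no poles and converge exponentially fast on compact sets. Moreover $R_\infty(p)\to\infty$ as $p\uparrow p_c$.
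\end{theorem}

This does not settle the radius conjecture \cite[Conjecture~14]{BBGS}. We show that the radius of $R_\infty$ lies in $[1/5,p_c]$ and that there is no singularity on $[0,p_c)$. We do not exclude negative or non-real singularities of smaller modulus.

\subsection{Rare blocks imply analyticity}\label{sec:idea}

Cut space-time into large blocks. Moving $p$ slightly into the complex plane costs at most a factor $2$ for each block that a quantity depends on. We therefore want to expand our quantities into terms in which a fixed fraction of the relevant blocks do something very unlikely.

Below $p_c$ the unlikely event is that a block contains activity. Above $p_c$ there is an obstacle: to keep a space-time region from surviving, one pays only for its surface. We therefore test the surface alone, by a contour expansion in the style of Pirogov and Sinai \cite{PS}. Two facts make this work in a directed model. First, a line in the direction of time leaves a finite region as often as it enters it, which forces a fixed fraction of the surface to be unlikely. Second, probabilities sum to one even for complex $p$, so the enclosed volume contributes nothing.

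\section{Parametrized local-update processes}\label{sec:plup}

Let $G=(V,E)$ be a finite graph, and let $\Gamma(v)$ consist of $v$ and its neighbors. We use the continuous-time form of the definition in \cite{BBGS}. Positive constants $c,C$ may change from line to line.

\begin{definition}[PLUP]
A \emph{parametrized local-update process} is a Markov process of active sets $A_t\subseteq V$, with parameter $p\in[0,1]$, of the following form.
\begin{enumerate}
\item[(i)] \textbf{Initial state.} Vertices start active independently, with polynomial probabilities $\beta_v(p)$ satisfying $\beta_v(0)=0$.
\item[(ii)] \textbf{Selection.} Vertex $v$ has a Poisson clock of rate $w_v>0$.
\item[(iii)] \textbf{Update.} When an active $v$ rings, $U=A_t\cap\Gamma(v)$ is replaced by $U'\subseteq\Gamma(v)$ with polynomial probability $P_v(U,U';p)$. The update is \emph{free} if $U'\subsetneq U$ and \emph{costly} otherwise. Costly updates have probability $0$ at $p=0$.
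\end{enumerate}
The process is \emph{strict} if $P_v(U,U';p)=\bigO{p^{|U'\setminus U|}}$. It is \emph{$\kappa$-bounded} if all vertices and all polynomials have degree at most $\kappa$, and $1/\kappa\le w_v\le\kappa$.
\end{definition}

DBS and CP are strict. In a $\kappa$-bounded process the coefficients of the polynomials are bounded in terms of $\kappa$, since the polynomials map $[0,1]$ into itself. For a root $o$ we study the expected number of times that $o$ is selected while active,
\[
R_G(p)=w_o\int_0^\infty\P_p(o\in A_t)\,dt .
\]
By Cramer's rule this is a rational function, regular at $0$.

\begin{definition}[Convergent family]
The process \emph{induced} on a set of vertices is obtained by keeping all other vertices inactive. A family of PLUPs on rooted graphs $G_j$ is \emph{convergent} if, for $i\ge j$, the processes induced on the balls of radius $j$ around the roots of $G_i$ and $G_j$ are isomorphic.
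\end{definition}

We need three tools. The first is the polymer bound of Gruber and Kunz \cite{GK}, with its usual inductive proof.

\begin{lemma}[Polymers]\label{lem:polymer}
Consider finitely many objects $\gamma$ with complex weights $w(\gamma)$ and finite nonempty sets $s(\gamma)$. Let $Z(U)$ be the sum of $\prod w(\gamma)$ over all families whose sets are pairwise disjoint and contained in $U$. If $\sum_{\gamma:\,x\in s(\gamma)}|w(\gamma)|2^{|s(\gamma)|}\le1$ for every $x$, then $Z(U)\ne0$ and $\frac12\le|Z(U)/Z(U\setminus\{x\})|\le2$ for all $U$ and $x$.
\end{lemma}
\begin{proof}
We may take $U$ finite and use induction on $|U|$. We have
\[
Z(U)=Z(U\setminus\{x\})+\sum_{\gamma:\,x\in s(\gamma)\subseteq U}w(\gamma)Z(U\setminus s(\gamma)),
\]
and $|Z(U\setminus s(\gamma))|\le2^{|s(\gamma)|-1}|Z(U\setminus\{x\})|$ by induction. So the ratio is within $\frac12$ of $1$.
\end{proof}

The second tool is a speed limit. A \emph{chain} is a sequence of rings, monotone in time, whose consecutive vertices are at distance at most $2$. In a $\kappa$-bounded process, for a given starting vertex and a given time interval of length $t$,
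\begin{equation}\label{eq:speed}
\P(\text{there is a chain of $m$ rings})\le\frac{(\kappa(\kappa+1)^2t)^m}{m!}\le2^{-m}\qquad\text{if }t\le a_0m,
\end{equation}
where $a_0=1/(2e\kappa(\kappa+1)^2)$.

For the third tool, attach to every ring of $v$ an independent \emph{label} that determines the update. For example, take a map $\phi\colon U\mapsto U'$ with weight $\pi_p(\phi)=\prod_UP_v(U,\phi(U);p)$. We only need that the number of labels and the degrees of their weights are bounded. Labelled rings are called \emph{marks}. Let $F$ be a bounded function of the marks in a bounded region. For $z\in\mathbb C$ define $\E_zF$ by averaging over the clocks and summing over the labels with weights $\pi_z$. This is an entire function of $z$. Since $\sum_\phi\pi_z(\phi)=1$, it does not depend on the choice of region, and it is multiplicative over disjoint regions.

\begin{lemma}[Complex weights]\label{lem:complex}
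Divide space-time into blocks with at most $m$ expected rings each. Let $E_b$ be events with $\P_p(E_b)\le\eps/2$. Suppose that each event depends on at most $k$ blocks and each block is used by at most $k$ events. There is $\delta>0$, depending only on $m,k,\eps$ and the bounds on the labels, with the following property. If $|F|\le1$ depends on $n$ blocks and vanishes outside $\bigcap_{b\in B}E_b$, then
\[
|\E_zF|\le2^n\eps^{|B|/(2k^2)}\qquad\text{for }|z-p|<\delta .
\]
\end{lemma}
\begin{proof}
Let $\P_*$ use the label law $\pi_*=(1-u)\pi_p+u\cdot\text{uniform}$. For small $u$ we have $\P_*(E_b)\le\eps/2+ukm\le\eps$. For small $\delta$ we then have $|\pi_z|\le\pi_*/(1-u)$. If $N$ is the number of rings in the $n$ blocks, Cauchy--Schwarz gives
\[
|\E_zF|^2\le\E[(1-u)^{-2N}]\cdot\P_*\Big(\bigcap_{b\in B}E_b\Big).
\]
As $N$ is Poisson with mean at most $nm$, the first factor is at most $4^n$ for small $u$. A greedy choice finds at least $|B|/k^2$ of the events that use disjoint blocks, and these are independent.
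\end{proof}

\subsection{The sharp light cone}

Put $k(j)=\lceil2(j+2)/3\rceil$ in general, and $k(j)=j+2$ for strict processes.

\begin{lemma}[Order of stabilization]\label{lem:order}
Let $G'$ be the ball of radius $j$ around the root of $G$, with the induced process. Then $R_G-R_{G'}=\bigO{p^{k(j)}}$.
\end{lemma}
\begin{proof}
Run both processes with the same clocks and the same initial state on $G'$. At a ring of $v$, draw the same $U'$ if they agree on $\Gamma(v)$, and independent ones otherwise. The induced process then erases the part outside $G'$. Layer $i$ is the set of vertices at distance $i$ from the root. It is \emph{touched} once it contains an active vertex in either process. If one of the layers $0,\dots,j+1$ is never touched, the processes agree forever up to that layer. So they can differ at the root only if at least $j+2$ layers are touched.

A \emph{step} is a ring at a vertex that is active in some process. It is costly if one of its updates is. Let $a$ be the number of initially active vertices, $b$ the number of costly steps, and $X=a+b$. At most $2|V|$ consecutive steps can fail to be costly. Hence there are at most $C(X+1)$ steps and, given the past, another costly step occurs with probability at most $Cp$. Here $C$ may depend on $G$. It follows that $\P(X\ge n)\le(Cp)^n$, so the event $X\ge k$ contributes $\bigO{p^k}$ to either expectation as $p\downarrow0$.

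Only costly steps touch new layers. A step in layer $i$ touches two new layers only if layers $i\pm1$ were both untouched. Then layer $i$ contained an initially active vertex, and this happens at most once for each $i$. So at most $a+b+\min(a,b)\le\frac32X$ layers are touched, which proves the general bound.

In a strict process, a step touches two new layers with probability $\bigO{p^2}$: either one draw activates two vertices, or two independent draws are both costly. We may therefore count such steps twice in $X$ and keep the tail bound. Then at most $X$ layers are touched.
\end{proof}

\begin{lemma}[Optimality]\label{lem:optimal}
For every $j$, both values of $k(j)$ are attained.
\end{lemma}
\begin{proof}
Take the path $0,\dots,j+1$ with root $0$ and unit rates. Cut it into consecutive triples followed by at most two singletons. The singletons and the middles of the triples start active with probability $p$, and the other vertices start inactive. A selected active vertex $v$ deactivates $v$ and $v-1$, except that with probability $p$ a middle \emph{fires} instead, activating both neighbors.

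Use the same marks for $G$ and $G'$. Consider the event that all singletons and middles start active and every middle fires at its first ring. Its probability is $p^{k}$ with $k=\lceil2(j+2)/3\rceil$. If it fails, the last vertex of some group is never active, and the processes agree at the root.

Condition on this event. Up to an error $\bigO p$ in the expectations, no middle fires at its second ring. Then each $v$ is activated once, at a time $s_v$, and there is a single time $t_v$ at which it can make its deactivating update. Let $\chi_v$ indicate that it does. We have
\[
\chi_{v-1}=1-\chi_v\mathbf 1\{s_{v-1}<t_v<t_{v-1}\},
\]
with $\chi_{j+1}=1$ in $G$ and $\chi_{j+1}=0$ in $G'$. The root is selected $\chi_0$ times while active. The two values of $\chi_0$ differ by $(-1)^{j+1}$ times the product of these indicators, whose mean is positive and independent of $p$. So $R_G-R_{G'}$ has order exactly $p^k$. Using only singletons gives a strict process with order exactly $p^{j+2}$.
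\end{proof}

The order stated in \cite[Theorem~13]{BBGS} is $j+1$. Lemma~\ref{lem:order} improves it for strict processes. For general processes that statement needs a correction, since our example has order $4$ at $j=4$. The reason is that \cite[Lemma~8]{BBGS} charges one power of $p$ per activated vertex, which requires strictness. The conclusions of \cite{BBGS} for DBS and CP are unaffected.

\begin{lemma}[Uniform disc]\label{lem:disc}
There is $r=r(\kappa)>0$ such that $|R_G(z)|\le1$ for $|z|\le r$, for every $\kappa$-bounded PLUP.
\end{lemma}
\begin{proof}
Use the jump chain, which selects an active vertex with probability proportional to $w_v$. For a connected set $Y$, let $w(Y)$ be the total weight of the terminating trajectories whose set of ever-active vertices is $Y$, where the initial set $A_0$ has weight $\prod_{v\in A_0}\beta_v/(1-\beta_v)$. Define $w_o(Y)$ in the same way, with the number of selections of $o$ as an extra factor.

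Let $n$ be $|A_0|$ plus the number of costly updates of a trajectory. Then $|Y|\le\kappa n$, and there are at most $(\kappa+1)n$ updates. For small $z$, the free updates from any state have total absolute weight at most $2$, and the costly ones at most $C|z|$. Summing over $A_0\subseteq Y$ and over the pattern of free and costly updates gives
\begin{equation}\label{eq:patch}
|w(Y)|,\ |w_o(Y)|\le\sum_{n\ge|Y|/\kappa}(C|z|)^n,\qquad C=C(\kappa).
\end{equation}
Let $s(Y)$ consist of $Y$ and all edges meeting $Y$. Two such sets are disjoint exactly when the corresponding vertex sets are disjoint and non-adjacent. The components of the ever-active set evolve separately, using disjoint clocks. So for small real $p$, the probability that they are $Y_1,\dots,Y_m$ equals $\prod_v(1-\beta_v)\prod_iw(Y_i)$. These probabilities sum to one, and therefore
\[
R_G=\sum_{Y\ni o}w_o(Y)\,\frac{Z((V\cup E)\setminus s(Y))}{Z(V\cup E)} .
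\]
A vertex lies in at most $(e\kappa)^m$ connected sets of size $m$, and $|s(Y)|\le(\kappa+1)|Y|$. By \eqref{eq:patch} and Lemma~\ref{lem:polymer}, the right side is analytic and bounded by $1$ on a disc depending only on $\kappa$.
\end{proof}

\subsection{The whole subcritical phase}

A graph is \emph{$\kappa$-doubling} if, for all $L\ge1$, every ball of radius $2L$ is covered by $\kappa$ balls of radius $L$. Tori of fixed dimension, ladders and M\"obius strips of fixed width are examples.

\begin{definition}[Subcritical]
A value $p$ is \emph{subcritical} for a family of PLUPs if $\P_p(v\in A_t\mid A_0=A)$ decays faster than every power of $t$, uniformly in $v$, $A$ and the member of the family. Let $p_*$ be the supremum of those $p$ for which all of $[0,p]$ is subcritical.
\end{definition}

We do not assume any monotonicity. The value $0$ is always subcritical, because at $p=0$ a vertex is inactive after $\kappa+1$ rings.

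\begin{lemma}[Decay for complex parameters]\label{lem:decay}
Let $p$ be subcritical for a family of $\kappa$-bounded PLUPs on $\kappa$-doubling graphs. There are $\delta,c,C>0$ such that $|\P_z(o\in A_t)|\le Ce^{-ct}$ for $|z-p|<\delta$, uniformly over the family.
\end{lemma}
\begin{proof}
Let $L$ be large and even, and $T=a_0L/2$. Choose a maximal set of vertices at pairwise distances greater than $L$, and assign every vertex to a nearest one. This partitions $V$ into \emph{cells} of size at most $L^C$. Let $N(x)$ be the set of cells within distance $L$ of the cell $x$. By doubling, $|N(x)|\le k:=\kappa^3$.

For a function $f$ of the state and a set $S$ of cells, put
\[
f_S(A)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}f\Big(A\cap\bigcup S'\Big),\qquad\|f\|=\sum_S2^{|S|}\|f_S\|_\infty .
\]
Then $f=\sum_Sf_S$, and $f_S(A)=0$ unless $A$ meets every cell of $S$. If $f$ depends on $n$ cells, then $\|f\|\le5^n\|f\|_\infty$. Let $P_t^zf(A)=\E_z[f(A_t)\mid A_0=A]$. This is a semigroup, by analytic continuation from real $z$. We claim that for $z$ near $p$,
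\begin{equation}\label{eq:contract}
\|P_T^zf\|\le\tfrac12\|f\|\qquad\text{whenever }f(\emptyset)=0 .
\end{equation}

Call a cell \emph{fast} if a chain of $L/2$ rings, running backwards in $[0,T]$, starts within distance $1$ of it. This depends only on the clocks in $N(x)$. If $x$ is not fast, its trajectory on $[0,T]$ is determined by the initial state and the marks in $N(x)$. Fix $A_0=A$, and let $E_x$ be the event that $x$ is fast or meets $A_T$. It depends only on the marks in $N(x)$. By \eqref{eq:speed} and subcriticality, $\P_p(E_x)\le\eps/2$ for any prescribed $\eps$ once $L$ is large.

Fix $S\ne\emptyset$. Let $\mathcal W$ be obtained from $S$ by repeatedly adding fast cells that lie in $N(x)$ for a cell $x$ already present. This search shows that $\mathcal W$ has at most $2^{kn}$ possible values of size $n$. On $\{\mathcal W=W\}$ no cell of $N(W)\setminus W$ is fast. The trajectories of these cells, with the initial state and marks in $N(W)$, determine the trajectory in $W$. Hence $f_S(A_T)\mathbf 1\{\mathcal W=W\}$ depends only on the initial state and the marks in $N(N(W))$, which has at most $k^2|W|$ cells. It vanishes unless $E_x$ holds for every $x\in W$. Lemma~\ref{lem:complex} gives
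\[
\|P_T^zf_S\|\le\|f_S\|_\infty\sum_{n\ge1}2^{kn}\,10^{k^2n}\,\eps^{n/(2k^2)}\le\tfrac12\|f_S\|_\infty
\]
if $\eps$ is small in terms of $k$. Summing over $S$ proves \eqref{eq:contract}.

Now take $f(A)=\mathbf 1\{o\in A\}$. For $t\le T$ the same computation, using $E_x$ only for $x\in W\setminus S$, gives $\|P_t^zf\|\le C$. Since $P_t^zf(\emptyset)=0$, iterating \eqref{eq:contract} gives $\|P_t^zf\|\le Ce^{-ct}$ for all $t$. Finally, shrink $\delta$ so that $\prod_{v\in x}(|\beta_v(z)|+|1-\beta_v(z)|)\le2$ for every cell. Then the average of any function $g$ over the initial weights has modulus at most $\|g\|$.
\end{proof}

We can now prove the general result.

\begin{theorem}[Analytic stabilization]\label{thm:main}
Consider a convergent family of PLUPs.
\begin{enumerate}
\item[(a)] There is a series $R_\infty$ with $R_{G_j}=R_\infty+\bigO{p^{k(j)}}$, and the order $k(j)$ is optimal.
\item[(b)] If the family is $\kappa$-bounded, then $R_\infty$ converges for $|z|<r(\kappa)$, and there
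\[
|R_{G_j}(z)-R_\infty(z)|\le2(|z|/r)^{k(j)} .
\]
\item[(c)] If the graphs are also $\kappa$-doubling, there is a connected open set $\Omega\supseteq[0,p_*)$ in $\mathbb C$ on which no $R_{G_j}$ has a pole and to which $R_\infty$ continues analytically. On each compact subset, $|R_{G_j}-R_\infty|\le Ce^{-cj}$. For $p\in[0,p_*)$, the value $R_\infty(p)$ is the expected number of updates of the root in the limiting system.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Lemmas~\ref{lem:order} and~\ref{lem:optimal}. By Lemma~\ref{lem:disc} and Cauchy's estimate, the $n$-th coefficient of every $R_{G_j}$ has modulus at most $r^{-n}$. So $R_{G_j}\to R_\infty$ on $|z|<r$, and Schwarz's lemma gives (b).

For (c), let $\Omega$ be the union of this disc and the discs from Lemma~\ref{lem:decay} around the points of $[0,p_*)$. Integrating over $t$ shows that the $R_{G_j}$ are locally uniformly bounded on $\Omega$. By Vitali's theorem they converge there. By (b) the error is exponentially small on $|z|\le r/2$. The three-circles theorem, applied along chains of discs, extends this to every compact subset. The last statement follows from \eqref{eq:speed} at fixed $t$ and dominated convergence.
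\end{proof}

\section{The discrete Bak-Sneppen and contact processes}\label{sec:dbs}

\subsection{Notation}

Give each ring of $v$ a label $J\subseteq\Gamma(v)$. With probability $1-p$ it is empty. Otherwise $J=\Gamma(v)$ for DBS, and $J=\{v,u\}$ with $u$ a uniform neighbor for CP. A \emph{path} is a right-continuous trajectory that waits at a vertex until that vertex rings, and then moves to an element of $J$. It ends if $J=\emptyset$. Let $\xi_t^A$ be the set reached at time $t$ by paths from $A$ at time $0$.

For CP, $\xi$ is the process itself. For DBS we use the conjugacy of Bandt \cite{Ban}, in the following form. Keep the value of a resampled vertex \emph{hidden} until it next rings. At that ring, with probability $p$ it is found active and all of $\Gamma(v)$ becomes hidden. Otherwise it is found inactive. So the hidden set evolves as $\xi$, and given its history, the hidden vertices are active independently with probability $p$.

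Let $\theta(p)$ be the probability that $\xi$ survives forever from the origin (on $\N=\{1,2,\dots\}$, from vertex $1$). The survival probability from one active vertex is $\theta(p)$ for CP and $\theta(p)/p$ for DBS. On $\Z^d$ let $p_c=\inf\{p:\theta(p)>0\}$. We have $p_c>0$ by comparison with a branching process. We have $p_c<1$ by \cite{Har}, since the DBS labels can be coupled to contain the CP labels. Put
\[
m_p(t)=\E_p|\xi_t^0|,\qquad\rho_p(t)=\P_p(0\in\xi_t^{\Z^d}).
\]

\begin{lemma}[Sharpness]\label{lem:sharp}
For $p<p_c$, $m_p(t)$ decays exponentially. For $p<p_c$ close to $p_c$, $\int_0^\infty\rho_p(t)\,dt\ge c\log\frac1{p_c-p}$.
\end{lemma}

Sharpness itself is known. Appendix~\ref{apx:sharp} derives the form we need by the method of Swart \cite{Swa}.

\subsection{Expected number of updates per site}

\begin{theorem}[Up to the critical point]\label{thm:sub}
Consider DBS or CP on the tori $(\Z/n\Z)^d$, $n\ge3$, with $\beta_v=p$. Then $p_*=p_c$. Thus $R_\infty$ continues analytically along $[0,p_c)$, with the conclusions of Theorem~\ref{thm:main}(c). Moreover $R_\infty(p)\ge c\log\frac1{p_c-p}$ as $p\uparrow p_c$. For DBS the radius of convergence lies in $[\frac1{4d+1},p_c]$.
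\end{theorem}
\begin{proof}
The even and the odd tori form convergent families with the same limit. On a torus $\E|\xi_t^v|\le m_p(t)$. To see this, let each occupied vertex use the marks of one occupied preimage in $\Z^d$, and give each newly occupied vertex the preimage next to that of its parent. By translation invariance, CP then satisfies $\P(v\in A_t\mid A_0=A)\le m_p(t)$.

For DBS started from $A$, the hidden set evolves as $\xi$, except that the first ring of a vertex $u\in A$ may add $\Gamma(u)$. An active vertex is hidden or has not yet rung. Hence
\[
\P(v\in A_t\mid A_0=A)\le e^{-t}+(2d+1)\int_0^te^{-s}m_p(t-s)\,ds .
\]
By Lemma~\ref{lem:sharp}, every $p<p_c$ is subcritical. On $\Z^d$, with the random initial state, $\P(0\in A_t)$ equals $p\rho_p(t)$ for DBS and is at least $p\rho_p(t)$ for CP. This gives the divergence. Consequently $p_*=p_c$, and the radius is at most $p_c$.

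For the lower bound on the radius, put $u(A)=\int_0^\infty\P(A\subseteq\xi_t^V)\,dt$ on a torus, for $A\ne\emptyset$. Applying the generator to $\mathbf 1\{A\subseteq\xi\}$ and integrating over time gives
\[
|A|\,u(A)=1+p\sum_{v\in\Gamma(A)}u\big((A\setminus\Gamma(v))\cup\{v\}\big)-p\sum_{v\in\Gamma(A)\setminus A}u(A\cup\{v\}).
\]
The two sums have at most $(4d+1)|A|$ terms together. By induction the coefficient of $p^k$ in $u(A)$ has modulus at most $(4d+1)^k$. Finally $R_G=p\,u(\{0\})$.
\end{proof}

By Pringsheim's theorem, the radius conjecture would now follow if all but finitely many stabilized coefficients were nonnegative.

\subsection{Survival, and reaching the end of the chain}

To treat $S_{[n]}$, use the DBS paths on $\N$ with a \emph{weak link}: the element $n$ is kept in each label of $n-1$ only with probability $p$. This amounts to revealing vertex $n$ as soon as it is resampled. So $pS_{[n]}(p)$ is the probability that a path from vertex $1$ reaches $n$.

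Cut $\Z^d$ into cubes of side $L$, or $\N$ into intervals with lengths in $[L,2L]$, and call these \emph{columns}. Cut time into intervals $[iT,(i+1)T)$, $i\in\Z$. The resulting blocks are indexed by $\B=\Z^d\times\Z$ or $\B=\N\times\Z$. Distance and adjacency in $\B$ refer to the maximum norm. For $X\subseteq\B$ let $X^{+i}$ be the set of blocks within distance $i$ of $X$, and let $X^{-i}=\{b:b^{+i}\subseteq X\}$. Call $X$ \emph{full} if $\B\setminus X$ is connected.

Fix an integer $K\ge2$ and put $\ell=K+4$. The \emph{successors} of $b$ are the blocks within distance $1$ of $b+(0,K)$. For finite $\Lambda\subseteq\B$, let $\eta^\Lambda(v,t)$ indicate that some path from $(v,t)$ visits a block outside $\Lambda$. Its local approximation $\sigma^\Lambda$ is defined to equal $\eta^{\Lambda\cap b^{+\ell}}$ on each block $b$. Both equal $1$ outside $\Lambda$.

\begin{definition}[Local coupling]
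A finite set $\Lambda_0\subseteq\B$ is \emph{locally coupled with error $\eps$} at $p$ if for every $b\in\Lambda_0$ there is an event ``$b$ is good'' with the following properties. It depends only on the marks in $b^{+\ell}$ and has probability at least $1-\eps/2$. Whenever $b\in\Lambda\subseteq\Lambda_0$, the block $b$ is good, and $\eta^\Lambda\not\equiv0$ on some successor of $b$, we have
\begin{equation}\label{eq:lc}
\eta^\Lambda=\sigma^\Lambda\not\equiv0\quad\text{on }b .
\end{equation}
\end{definition}

\begin{lemma}[Contour bound]\label{lem:contour}
There are $\eps,C>0$ depending only on $d,K$, and $\delta>0$ depending only on $d,K,L,T$, such that the following holds. If $\Lambda_0$ is full and locally coupled with error $\eps$ at $p$, then $|\E_z\eta^{\Lambda_0}(o,0)|\le C$ for every vertex $o$ and all $|z-p|<\delta$.
\end{lemma}

\begin{lemma}[Local coupling above $p_c$]\label{lem:coupling}
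Let $p\in(p_c,1]$, and consider CP on $\Z^d$, or DBS on $\Z$ or $\N$. There is $K$ such that for every $\eps>0$ one can choose $L,T$ so that every finite $\Lambda_0$ is locally coupled with error $\eps$. The same holds with a weak link, uniformly in $n\ge100L$, if a column starts at $n$ and $\Lambda_0$ lies to the left of $n$.
\end{lemma}

These are proved in Appendices~\ref{apx:contour} and~\ref{apx:coupling}. It is essential that $K$ does not depend on $\eps$.

\begin{theorem}[Down to the critical point]\label{thm:super}
For CP on $\Z^d$, $d\ge1$, and for DBS on $\Z$ and on $\N$, the survival probability is analytic on $(p_c,1]$. Furthermore, there is a complex neighborhood of $(p_c,1]$ on which no $S_{[n]}$ has a pole. There the $S_{[n]}$ converge, exponentially fast on compact sets, to the continuation of the DBS survival probability on $\N$. Its Taylor series at $p=1$ is $S_\infty$.
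\end{theorem}
\begin{proof}
Fix $p\in(p_c,1]$. Choose $K$, then $\eps$, then $L,T$, and then $\delta<p/2$, according to the two lemmas. Let $\Lambda_0$ increase to $\B$ through boxes. The entire functions $\E_z\eta^{\Lambda_0}(o,0)$, with $o$ the origin, are uniformly bounded on $|z-p|<\delta$ and converge to $\theta(z)$ for $z\in[0,1]$. By Vitali's theorem $\theta$ extends analytically to this disc.

With the weak link, let $\Lambda_0$ cover $\{1,\dots,n-1\}$ during a growing time interval. Almost surely the paths from vertex $1$ die out or reach $n$. So the same argument gives $|zS_{[n]}(z)|\le C$ on the disc for all $n\ge100L$. The finitely many remaining $S_{[n]}$ are rational and bounded on $(0,1]$, so they are bounded on a smaller disc. For real $p$, $S_{[n]}$ decreases to the survival probability on $\N$. Vitali's theorem gives convergence on the union of the discs, and hence convergence of the Taylor coefficients at $1$. Finally $S_{[n]}-S_{[n-1]}=\bigO{q^{n-1}}$ by \cite[proof of Claim~15]{BBGS}. The exponential rate follows from Schwarz's lemma and the three-circles theorem, as in Theorem~\ref{thm:main}.
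\end{proof}

For DBS with $d\ge2$ the proof applies at every $p>p_c$ where the estimates \eqref{eq:E1} and \eqref{eq:E2} below hold, together with \eqref{eq:E1} for time-reversed paths. They hold at $p=1$, so the survival probability is analytic there in every dimension. We have not proved them on all of $(p_c,1)$.

\appendix

\section{Sharpness}\label{apx:sharp}

\begin{proof}[Proof of Lemma~\ref{lem:sharp}]
The function $m_p(t)$ is submultiplicative in $t$ and increasing in $p$. By \eqref{eq:speed} it is continuous in $p$ and grows at most polynomially in $t$. Let $p_0$ be the least $p$ for which $m_p(t)\ge1$ for all $t$. Below $p_0$ the decay is exponential, so $p_0\le p_c$. Comparison with a branching process gives $p_0>0$.

The time-reversed paths define a second process. It has the same mean size $m_p(t)$, and it survives to time $t$ with probability $\rho_p(t)$. In both processes, moves that add vertices have rates proportional to $p$ and add at most $2d$ of them. The other moves remove one vertex and have rate $1-p$. The next paragraph applies to either process, with generator $\mathcal L_p$.

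For $s>0$ and finite $A$ put
\[
\chi_s=\int_0^\infty e^{-st}m_{p_0}(t)\,dt\ge\frac1s,\qquad h_s(A)=\frac1{\chi_s}\int_0^\infty e^{-st}\,\E_{p_0}|\xi_t^A|\,dt .
\]
Then $h_s(\emptyset)=0$, $h_s(\{0\})=1$, and adding a vertex raises $h_s$ by an amount in $[0,1]$. Also $\mathcal L_{p_0}h_s(A)=sh_s(A)-|A|/\chi_s$. So a subsequential pointwise limit $h$ as $s\downarrow0$ satisfies $\mathcal L_{p_0}h=0$. For $p>p_0$ define $u$ by $e^{(2d+1)u}=p/p_0$. We have $1-e^{-ux}\ge uxe^{-2du}$ on $[0,2d]$ and $e^{ux}-1\le uxe^u$ on $[0,1]$. These give $\mathcal L_p(1-e^{-uh})\ge0$. The resulting bounded submartingale vanishes at $\emptyset$, so the survival probability is at least $1-e^{-u}\ge c(p-p_0)$. Hence $p_0=p_c$, and $\rho_p(t)\ge c(p-p_c)$ for $p>p_c$.

Now let $p<p_c$ and $t_0\le t\le1/(p_c-p)$, with $t_0$ a large constant. Put $p'=p_c+1/t$, so that $\rho_{p'}(t)\ge c/t$. By \eqref{eq:speed}, except with probability $e^{-t}$, every path from time $0$ to $(0,t)$ uses at most $Ct$ rings. We pass from $p'$ to $p$ by emptying each label independently with probability $1-p/p'$. A given such path is kept with probability at least $(p/p')^{Ct}\ge c$. So $\rho_p(t)\ge c/t$ on this range, and we integrate.
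\end{proof}

\section{The contour expansion}\label{apx:contour}

We prove Lemma~\ref{lem:contour}. Constants depend only on $d$ and $K$. Throughout, $\Lambda$ is a full subset of $\Lambda_0$. We use the following standard fact, compare \cite{Tim}.

\begin{claim}\label{cl:top}
The union of two disjoint, non-adjacent full sets $X,Y\subseteq\B$ is full.
\end{claim}
\begin{proof}
Suppose that $\B\setminus(X\cup Y)$ splits into non-adjacent nonempty parts $U$ and $U'$. Walk from $U$ to $U'$ avoiding $Y$, and return avoiding $X$. This closed walk uses an odd number of edges between $U$ and $X$. Every triangle avoids $X$ or $Y$, and therefore uses an even number. But triangles generate the cycle space of $\B$.
\end{proof}

Call a block \emph{dead} if $\eta^\Lambda\equiv0$ on it, and \emph{bad} if it is not good. The set of dead blocks is a full subset of $\Lambda$, because $\eta^\Lambda=1$ along a path until it leaves $\Lambda$.

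\begin{definition}[Contours]
A \emph{pair} in $\Lambda$ consists of a full set $D\subseteq\Lambda$ and a set $B\subseteq\Lambda\setminus D^{-\ell}$, such that $B$ contains every block of $D$ that has a successor outside $D$. Its \emph{support} is $(D\cup B)^{+3\ell}$, its \emph{core} is $D^{-3\ell}$, its \emph{skin} $s$ is the support minus the core, and its \emph{exterior} is the complement of the support. Link two blocks of $D\cup B$ if their balls of radius $3\ell$ intersect. A \emph{contour} is a pair for which $D\cup B$ forms exactly one linked class.
\end{definition}

By \eqref{eq:lc}, the dead set $D$ and the set of bad blocks in $\Lambda\setminus D^{-\ell}$ form a pair.

Splitting into classes is a bijection between pairs and families of contours with disjoint supports. Indeed, deleting components from a finite full set leaves it full, and the converse direction is Claim~\ref{cl:top}. The core and the exterior of a contour are full and non-adjacent, so its skin is connected. A contour is determined by $s$, $D\cap s$ and $B\subseteq s$, because the core consists of the components of $\B\setminus s$ adjacent to $D\cap s$. So at most $C^n$ contours have a skin of size $n$ containing a given block.

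\begin{claim}\label{cl:peierls}
Every pair satisfies $|s|\le C|B|$.
\end{claim}
\begin{proof}
Let $D_x,B_x\subseteq\Z$ be the parts of $D,B$ in column $x$. Let $y$ be equal or adjacent to $x$, and let $|i|\le1$. By definition $|(D_x+K+i)\setminus D_y|\le|B_x|$. Exchanging $x$ and $y$ shows that $|D_y|-|D_x|\le|B_y|$. Therefore
\[
|(D_x+K+i)\triangle D_y|\le2|B_x|+|B_y| .
\]
In particular $|(D_x+K)\triangle D_x|\le3|B_x|$, and so $|(D_x+i)\triangle D_y|\le5|B_x|+|B_y|$. Summing, at most $C|B|$ edges join $D$ to its complement. Every block of the skin is within distance $3\ell$ of such an edge or of $B$.
\end{proof}

Next we test whether $D$ is the dead set by looking only at the skin. Given a pair, let $F=(\Lambda\cap(D^{+\ell}\cup B))\setminus D$. Put $\zeta=0$ on $D$ and $\zeta=\sigma^\Lambda$ outside $D\cup F$. At a point of $F$, let $\zeta$ indicate that some path from it first leaves $F$ at a point where $\zeta=1$. Let $\tau(D,B)$ indicate that both of the following hold:
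\begin{itemize}
\item $\zeta\not\equiv0$ on each block of $F$;
\item no path starting in $D$ first leaves $D$ at a point where $\zeta=1$.
\end{itemize}

\begin{claim}\label{cl:test}
Suppose that $B$ is exactly the set of bad blocks in $\Lambda\setminus D^{-\ell}$. Then $\tau(D,B)=1$ if and only if $D$ is the dead set, and in that case $\zeta=\eta^\Lambda$.
\end{claim}
\begin{proof}
Every block of $\Lambda\setminus(D\cup F)$ is good and has its successors outside $D$. If $D$ is the dead set, \eqref{eq:lc} gives $\eta^\Lambda=\zeta$ outside $F$, hence also on $F$, and the test is passed.

Conversely, let $\tau=1$. We show that $\eta^\Lambda=\zeta$ and that no block outside $D$ is dead, by backward induction on the time index. This is clear for times later than $\Lambda$. Successors have a larger time index, so \eqref{eq:lc} handles the blocks outside $D\cup F$ at the current index. Let $X$ be the remaining blocks at this index. At a point of $X$, we have $\eta^\Lambda=1$ exactly when some path first leaves $X$ at a point where $\zeta=1$. Following such a path backwards, $\zeta$ stays equal to $1$ in $F$, and by the second condition the path cannot visit $D$. So $\eta^\Lambda\le\zeta$ on $X$. If $\zeta=1$ at a point of $X$, then $\zeta=1$ along the path that witnesses this, so $\eta^\Lambda=1$ at that point. The first condition now shows that the blocks of $F\cap X$ are not dead.
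\end{proof}

Define
\[
g(D,B)=\mathbf 1\{\text{all blocks of $B$ are bad}\}\sum_{B'}(-1)^{|B\setminus B'|}\tau(D,B'),
\]
where the sum is over those $B'\subseteq B$ for which $(D,B')$ is a pair. Claim~\ref{cl:test} and inclusion--exclusion give
\begin{equation}\label{eq:ie}
\mathbf 1\{D\text{ is the dead set}\}=\sum_Bg(D,B).
\end{equation}
The second condition of the test involves only the move by which a path leaves $D$. Also, $\sigma^\Lambda$ is used only on blocks outside $D$ that are adjacent to $D\cup F$. So $g$ depends only on the marks in the skin, and it is the product of its values on the contours of the pair.

For a contour $\gamma$ put $w_\Lambda(\gamma)=\E_zg(\gamma)$. Since $|g|\le2^{|B|}$, Lemma~\ref{lem:complex} and Claim~\ref{cl:peierls} give
\begin{equation}\label{eq:weight}
|w_\Lambda(\gamma)|\le\lambda^{|s(\gamma)|},\qquad\lambda=4\eps^{c}.
\end{equation}
We take $\eps$, and hence $\lambda$, sufficiently small. Let $\Xi_\Lambda(U)$ be the sum of $\prod w_\Lambda(\gamma)$ over families of contours in $\Lambda$ with disjoint supports contained in $U$. If $U\subseteq\Lambda$, neither these contours nor their weights depend on $\Lambda$, and we write $\Xi(U)$. Summing \eqref{eq:ie} over $D$ gives
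\begin{equation}\label{eq:one}
\Xi_\Lambda(\B)=1 .
\end{equation}
Lemma~\ref{lem:polymer} does not apply yet, because a support can be much larger than its skin.

\begin{claim}\label{cl:core}
For every full $D\subseteq\Lambda_0$,
\begin{equation}\label{eq:core}
|\Xi(D^{-3\ell})|\ge2^{-|D^{+3\ell}\setminus D^{-3\ell}|}.
\end{equation}
Put $\tilde w(\gamma)=w_\Lambda(\gamma)/\Xi(\core\gamma)$. These weights and the skins satisfy the hypothesis of Lemma~\ref{lem:polymer}. Moreover $\Xi_\Lambda(U)$ is the sum of $\prod\tilde w(\gamma)$ over families with disjoint skins and with supports in $U$.
\end{claim}
\begin{proof}
Suppose first that \eqref{eq:core} holds for all full $D\subseteq\Lambda$. We deduce the other assertions for $\Lambda$. By \eqref{eq:weight} we have $|\tilde w(\gamma)|\le(2\lambda)^{|s(\gamma)|}$, which gives the hypothesis of Lemma~\ref{lem:polymer}.

Let $\gamma,\gamma'$ have disjoint skins. Being connected, each skin lies in the core or in the exterior of the other contour. If $s(\gamma')\subseteq\core\gamma$, then the infinite connected set $\B\setminus\core\gamma$ avoids $s(\gamma')$ and so lies in $\ext\gamma'$. Thus the support of $\gamma'$ lies in $\core\gamma$. If each skin lies in the other's exterior, then the connected support of $\gamma$ avoids $s(\gamma')$ and meets $\ext\gamma'$, so the supports are disjoint.

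A family with disjoint skins therefore consists of outermost contours with disjoint supports, together with an arbitrary family of the same kind inside each of their cores. We may assume that $U$ is finite and use induction on $|U|$. The sum over the families inside $\core\gamma$ is then $\Xi(\core\gamma)$, which cancels the denominator of $\tilde w(\gamma)$. This proves the formula for $\Xi_\Lambda(U)$.

We now prove \eqref{eq:core} by induction on $|D|$. It is trivial for $D=\emptyset$. Otherwise $\Lambda=D^{-1}$ is full and strictly smaller than $D$, so the above applies to it. Let $Z$ be the partition function of Lemma~\ref{lem:polymer} for the contours in $\Lambda$ with weights $\tilde w$. All their skins lie in $D^{+3\ell}$, so $Z(D^{+3\ell})=1$ by \eqref{eq:one}. The set $D^{-3\ell}\subseteq\Lambda$ is finite and full, so it contains a support whenever it contains the skin. Hence $Z(D^{-3\ell})=\Xi(D^{-3\ell})$. Removing the blocks of $D^{+3\ell}\setminus D^{-3\ell}$ one at a time proves \eqref{eq:core}.
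\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contour}]
Let $\Lambda=\Lambda_0$. We may assume that the block $b_0$ containing $(o,0)$ is in $\Lambda$. Repeat the expansion with three changes: require $b_0\notin D$, add $b_0$ to $F$, and multiply $\tau$ by $\zeta(o,0)$. Claim~\ref{cl:test} is unaffected by enlarging $F$, so the terms now sum to $\eta^\Lambda(o,0)$. Form classes and supports from $D\cup B\cup\{b_0\}$. The class of $b_0$ gives a distinguished contour $\gamma_0$. Its skin $s_0$ is connected, contains $b_0$, and has size at most $C(|B|+1)$. So its weight satisfies $|w_0(\gamma_0)|\le C\lambda^{|s_0|}$, and
\[
\E_z\eta^\Lambda(o,0)=\sum_{\gamma_0}w_0(\gamma_0)\,\Xi_\Lambda(\ext\gamma_0)=\sum_{\gamma_0}w_0(\gamma_0)\,\frac{\Xi_\Lambda(\B\setminus s_0)}{\Xi(\core\gamma_0)} .
\]
The second equality holds because supports are connected. The denominator has modulus at least $2^{-|s_0|}$ by \eqref{eq:core}.

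In terms of the weights $\tilde w$, the numerator is obtained from \eqref{eq:one} in two stages. First delete the contours whose skin meets $s_0$. This costs a factor at most $2^{|s_0|}$. Then delete, one at a time, the contours whose core contains $s_0$. Deleting $\gamma$ subtracts $\tilde w(\gamma)$ times the sum over families whose skins avoid $s(\gamma)$. By Lemma~\ref{lem:polymer}, applied to the remaining contours, this costs a factor at most $1+(4\lambda)^{|s(\gamma)|}$. The connected skin of such a contour meets the column of $b_0$ both above and below $b_0$, so at most $nC^n$ of them have a skin of size $n$. The product of these factors is therefore at most $e$ for small $\lambda$. Altogether $|\E_z\eta^\Lambda(o,0)|\le C\sum_n(C\lambda)^n\le C$.
\end{proof}

\section{Local coupling}\label{apx:coupling}

We prove Lemma~\ref{lem:coupling}. Put $T=aL$ with $a=a_0/14$. ``With high probability'' (whp) refers to $L\to\infty$ with $K$ fixed, uniformly in $b$ and $n$. Let $b$ have time interval $[0,T)$, and let $Q=(b+(0,K))^{+3}$. A point of $b$ is \emph{escaping} if some path from it leaves $b^{+\ell}$. Call $b$ good if it has an escaping point, and every escaping point is joined by paths inside $b^{+\ell}$ to
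\begin{enumerate}
\item[(i)] every block of $Q$, and
\item[(ii)] every path $\pi'$ from a successor of $b$ to the outside of $Q$, at a point before $\pi'$ first leaves $Q$.
\end{enumerate}
This depends only on the marks in $b^{+\ell}$, and it implies \eqref{eq:lc}. Indeed $\eta^\Lambda\le\sigma^\Lambda$, and the two can differ on $b$ only at escaping points. At those points $\eta^\Lambda=1$, by (i) if $Q\not\subseteq\Lambda$, and by (ii) if $Q\subseteq\Lambda$.

By \eqref{eq:speed}, whp no path starting in $b^{+\ell}$ moves more than $L/2$ within time $6T$. Then all paths from $b$ stay in $b^{+\ell}$ up to time $(K+4)T$. So every escaping point has a path $\pi$ defined throughout $[T,2T]$. Likewise every $\pi'$ in (ii) is defined, and has not yet left $Q$, throughout $[(K+2)T,(K+3)T]$.

\subsection{The contact process}

Let $t_{\rm ext}$ be the extinction time of $\xi^0$. For $p\in(p_c,1)$ there are $c,C>0$ such that, for all $t\ge0$ and $y\in\Z^d$,
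\begin{gather}
\P(t<t_{\rm ext}<\infty)\le Ce^{-ct},\label{eq:E1}\\
\P\big(t_{\rm ext}=\infty,\ y\in\xi_s^{\Z^d}\setminus\xi_s^0\text{ for some }s\ge C|y|+t\big)\le Ce^{-ct}.\label{eq:E2}
\end{gather}
See \cite[Proposition~5]{GM12} and the first corollary of \cite[Section~3]{GM14}. At $p=1$ the first estimate is trivial, and the second follows by moving along a fixed lattice path to $y$.

By ergodicity, whp some vertex of the column of $b$ survives forever from time $0$. So $b$ has an escaping point. Let $\bar\xi$ be the process started from $\Z^d$ at time $T$. The time-reversed paths also form a contact process, so by the same argument $\bar\xi$ meets every block of $Q$ whp.

The union bounds below involve polynomially many points. The process started from $(\pi(T),T)$ lives for time $T$, so by \eqref{eq:E1} whp it lives forever. By \eqref{eq:E2}, if $K$ is a large enough constant, whp it agrees with $\bar\xi$ on all of $Q$. This gives (i). The reversed process from the point of $\pi'$ at time $(K+3)T$ also lives for time $T$, and so whp forever. That point therefore belongs to $\bar\xi$, which gives (ii).

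\subsection{The DBS process in one dimension}

Here two paths that exchange order must meet. The next claim follows Durrett's arguments \cite{Dur80,Dur84}.

\begin{claim}\label{cl:track}
For $p\in(p_c,1]$ there is $\alpha=\alpha(p)\in(0,1]$ with the following property on $\Z$. For fixed $M,u>0$, whp every $\alpha$-Lipschitz curve in a given space-time box of side $ML$ is followed within distance $uL$ by some path.
\end{claim}
\begin{proof}
Let $r_t^A=\max\xi_t^A$ and $r_t=r_t^{(-\infty,0]}$. By the subadditive ergodic theorem, $r_t/t\to\alpha=\inf_t\E r_t/t\le1$ almost surely. If $\alpha<0$, then $\xi^0$ dies out by reflection symmetry. So $\alpha\ge0$ above $p_c$. For infinite $A\subseteq(-\infty,0]$,
\[
\E\big[r_t^{A\cup\{1\}}-r_t^A\big]=\E\big(r_t^{\{1\}}-r_t^A\big)^+\ge\E\big(r_t^{\{1\}}-r_t\big)^+=\E\big[r_t^{(-\infty,1]}-r_t\big]=1 .
\]
Thus a nonempty label inserted at $(r_s,s)$ raises the mean of $r_t$ by at least $1$, while an empty one cannot raise it. All terms in Russo's formula are nonnegative, and keeping only these gives $\frac{d}{dp}\E_pr_t\ge t$, as a lower right derivative. Hence $\alpha(p)\ge p-p_c>0$.

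Take a path from $(-\infty,0]$ at time $0$ to $(r_t,t)$, with $t$ large. For fixed $s\in[0,1]$, whp its position at time $st$ is at most $r_{st}\le(\alpha s+u)t$. Whp it is also at least $(\alpha s-u)t$. Otherwise the law of large numbers for the half-line left of that point would give $r_t\le(\alpha-u/2)t$. Apply this at finitely many $s$, and use \eqref{eq:speed} in between. This handles segments of slope $\alpha$, and by symmetry those of slope $-\alpha$.

For a zigzag of such segments, extend each slightly past its corners. Paths that follow consecutive segments closely enough exchange order near the corner, so they can be concatenated. By compactness, finitely many zigzags approximate all the curves in the claim.
\end{proof}

We argue on $\N$, whose paths are those paths on $\Z$ that stay positive. The argument on $\Z$ is the same without this constraint. Put $h=\alpha T/3$. Whp all the curves below are followed within $h/3$. They are $\alpha$-Lipschitz if $K$ is a large enough constant. A constant curve through the middle of the column of $b$ provides an escaping point.

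Given $\pi$, let $y=\pi(T)$. Consider two \emph{openings} on $[T,2T]$: the constant $y+h$, and the line from $y-h$ to $y+2h$. Suppose that $\pi$ misses some path following the first. Then $\pi(2T)<y+4h/3$, so $\pi$ exchanges order with every path following the second. After their last meeting in $[T,2T]$ such a path is to the right of $\pi$, and hence positive. So for one of the two openings, \emph{every} path following it can be joined from $\pi$ and then stays in $\N$ up to time $2T$.

Continue this opening by a straight line to the center of any block of $Q$. This gives (i). By the same argument with time reversed, each $\pi'$ has a \emph{closing} on $[(K+2)T,(K+3)T]$ such that every path following it meets $\pi'$ before leaving $\N$. Connect the opening to the closing by a straight line, which stays at height at least $h$. A path following the whole curve gives (ii).

It remains to treat the weak link. The connecting paths just used stay within $10L$ of the column of $b$, and the weak link only removes candidates for $\pi$ and $\pi'$. So nothing changes if that column is more than $20L$ from $n$. For the other blocks we change the definition: $b$ is good if some point of $b$, and every escaping point, is joined to vertex $n$ inside $b^{+\ell}$. This implies \eqref{eq:lc}, because $n$ lies outside $\Lambda_0$.

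If $\pi$ has not reached $n$ by time $2T$, use the mirror image of the openings, with the wall at $n$. This joins $\pi$ to a path that stays left of $n$ and follows the constant $n-L$ during $I=[KT/2,KT]$. There is also such a path starting near the center of $b$. Since $n\ge100L$, these paths stay positive.

Let $X$ count the rings of $n-1$ with nonempty label that are reached from vertex $n-2L$ by a path inside $[n-2L,n-1]\times I$. Every such path meets the paths of the previous paragraph. So it suffices that one of these $X$ labels keeps the element $n$, which fails with probability $\E_p(1-p)^X$. Fix $p'\in(p_c,p)$ and take $KT/2>4L/\alpha(p')$. By Claim~\ref{cl:track}, applied to a line from $n-3L$ to $n+L$, we have $\P_{p'}(X=0)\to0$. Emptying each label independently with probability $1-p'/p$ shows that
\[
\P_{p'}(X=0)\ge\E_p(1-p'/p)^X .
\]
Hence $X\to\infty$ in probability under $\P_p$, and $\E_p(1-p)^X\to0$. This completes the proof of Lemma~\ref{lem:coupling}. \qed

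\end{document}
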